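\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dto}{\stackrel{d}{\to}}

\title{Stability and inference for optimal transport maps\\ onto infinitely many atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the limit distribution of the $L^s$-error of the empirical optimal transport (OT) map from a log-concave reference distribution onto a discrete distribution with infinitely many atoms, and we prove that the bootstrap is consistent. Such results were known for finitely many atoms. For bounded supports and $s\ge2$, the only requirement on the target is the Borisov--Dudley--Durst condition $\sum_i\sqrt{p_i}<\infty$, and the atoms may be dense. In dimension $d\ge4$, the square root in this condition cannot be replaced by any function of smaller order. With an extra logarithmic factor in the condition, the results hold for every $s\ge1$ and every log-concave reference. They also hold for unbounded lattice distributions under a moment condition. The main tool is a sharp stability estimate: for bounded supports, the squared $L^2$-distance between two OT maps is at most a constant times the total variation distance between their targets.
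\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $R$ be a known absolutely continuous distribution on $\R^d$ and let $P$ be unknown. The optimal transport (OT) map $T^*$ from $R$ to $P$ is the gradient of a convex function that pushes $R$ forward to $P$ \cite{Brenier}. It serves as a quantile function for multivariate data \cite{CGHH}. Its usual estimator is the OT map $\hat T_n$ from $R$ to the empirical distribution of a sample of size $n$, and confidence sets for $T^*$ require the limit law of the estimation error.

Sadhu, Goldfeld and Kato \cite[Theorem 2(i)]{SGK} found this law when $P$ has finitely many atoms $x_1,\dots,x_N$. Under regularity conditions on $R$, they proved that for every $s\in[1,\infty)$,
\begin{equation}\label{eq:SGK}
\sqrt n\,\|\hat T_n-T^*\|_{L^s(R)}^s\dto\sum_{i<j}\|x_i-x_j\|^{s-1}R^+(D_{ij})\,|W_i-W_j|.
\end{equation}
Here $R^+(D_{ij})$ is the weighted area of the face between two Laguerre cells and $W$ is a Gaussian vector. The assumption $N<\infty$ excludes the standard models for count data, starting with the Poisson distribution. It is also used throughout their proof. The bounds on the dual problem deteriorate with $N$ and with the smallest weight of $P$, and the error is expanded one face at a time. With infinitely many atoms there is no smallest weight, most atoms are missing from the sample, and the cells need not share any faces.

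This paper removes the assumption for log-concave $R$. This class contains the uniform distributions on the cube and the ball, as well as the Gaussian distributions. Our results are easiest to state when $R$ and $P=\sum_ip_i\delta_{x_i}$ have bounded supports and $s\ge2$. In that case, $\sqrt n\|\hat T_n-T^*\|_{L^s(R)}^s$ converges in distribution, all its moments converge, and the bootstrap is consistent, provided only that
\begin{equation}\label{eq:BDD}
\sum_i\sqrt{p_i}<\infty .
\end{equation}
Nothing is assumed about the positions of the atoms. For $d\ge4$ we show that \eqref{eq:BDD} is optimal, in the sense that if $\sqrt{p_i}$ is replaced by any function of $p_i$ of smaller order, the rescaled error can tend to infinity. For $s<2$, or for $R$ with unbounded support, we obtain the limit theorem after inserting a logarithm in \eqref{eq:BDD}. We also treat unbounded lattice distributions, for which the limit is the series in \eqref{eq:SGK} with infinitely many terms.

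The basis of these results is the inequality
\begin{equation}\label{eq:TVintro}
\|T_Q-T_{Q'}\|_{L^2(R)}^2\le C_R\,\|Q-Q'\|_{\mathrm{TV}}
\end{equation}
for the OT maps from a compactly supported log-concave $R$ to arbitrary distributions $Q,Q'$ on the unit ball. To prove it, we write $R$ as a mixture of uniform measures on segments, along which OT maps become monotone functions of one variable. This reduces \eqref{eq:TVintro} to an $L^1$ bound for the Green function of the graph of Laguerre cells, which we obtain with a constant independent of the number of cells. A second-order estimate of the same kind then allows us to differentiate the error without describing the boundaries of the cells.

\subsection{Literature review}

The closest work is \cite{SGK}, which builds on the central limit theorem for semidiscrete dual potentials in \cite{dBGL}. From \cite{SGK} we take the plan of differentiating the error as a function of two targets, and the observation that the bootstrap works because the derivative depends only on the difference of the two directions. Other statistical results on semidiscrete maps and plans, such as \cite{PDN,Genans,Jeon}, concern finitely many atoms. For smooth, strongly convex potentials and $d\le3$, \cite{GMS} prove a central limit theorem for the potential, though not for the map. On countable spaces, \eqref{eq:BDD} and its weighted versions are known to give limit laws for the OT \emph{cost} \cite{TSM,HKSM}. For $d=1$ the error of the map is itself a Wasserstein distance and has been studied extensively \cite{dBGM,BL}. See \cite{survey} for a survey. We know of no earlier limit law for the error of the map with infinitely many atoms when $d\ge2$.

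For targets on $N$ common atoms, Bansil and Kitagawa \cite{BK} proved a bound that implies \eqref{eq:TVintro} with a constant proportional to $N$, without log-concavity. Bounds that are uniform over targets have been sought in Wasserstein distances \cite{DM}. The best ones control $\|T_Q-T_{Q'}\|_{L^2(R)}$ by $\mathsf W_1^{1/4}$ \cite{Ruan1,WW1} and by $\mathsf W_2^{1/3}$ \cite{OpenAI,Ruan2,WW2}. They give \eqref{eq:TVintro} only with the right-hand side raised to the power $1/2$ or $1/3$, which is too weak for the rate $\sqrt n$.

Several of our tools are known. Lemma \ref{lem:rio} is a localized form of Rio's inequality \cite{Rio}. Gradients of convex functions are compared along lines in \cite{DM}. The log-concavity of cell masses is used in \cite{BCMO}, and the Laplacian form of their derivative appears in \cite{KMT}. Our barrier for the Green function comes from an auxiliary transport problem, in the spirit of the Alexandrov--Bakelman--Pucci method and of \cite{GPS}.

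\subsection{Organization}

Section \ref{sec:prelim} introduces the reduction to segments. Section \ref{sec:main} states the stability and limit theorems, Section \ref{sec:appl} gives applications, and Section \ref{sec:sharp} states the optimality of \eqref{eq:BDD}. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:concl} lists what remains open.

\subsection{Notation}

The Euclidean and $\ell^1$ norms are $\|\cdot\|$ and $\|\cdot\|_1$, and $B_r$ is the closed Euclidean ball of radius $r$ about the origin. We write $u\vee v$ and $u\wedge v$ for the maximum and minimum, $u^\pm=(\pm u)\vee0$, and $\|Q-Q'\|_{\mathrm{TV}}=\sup_E|Q(E)-Q'(E)|$. Hausdorff measure is $\cH^{d-1}$, and $de$ is the uniform probability measure on the unit sphere. The symbol $\lesssim$ denotes inequality up to a constant factor.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semidiscrete optimal transport}

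Throughout, $R$ has a log-concave density $\rho$. Let $\Omega$ be the interior of its support. We take $\rho$ continuous on $\Omega$ and zero elsewhere, and recall that $\rho(y)\lesssim\exp(-c\|y\|)$ for some $c>0$. After a translation, $B_{2r_0}\subset\Omega$ for some $r_0>0$.

For $Q$ with finite second moment, there is a unique convex $\varphi_Q:\Omega\to\R$ such that $\varphi_Q(0)=0$ and $T_Q=\nabla\varphi_Q$ pushes $R$ forward to $Q$ \cite{Brenier}. Uniqueness and compactness give the usual qualitative stability: if $Q_k\to Q$ weakly with bounded second moments, then $\varphi_{Q_k}\to\varphi_Q$ locally uniformly on $\Omega$ and $T_{Q_k}\to T_Q$ in $L^1(R)$.

Let $P=\sum_ip_i\delta_{x_i}$, where $\cX=\{x_1,x_2,\dots\}$ is a finite or countable set of distinct points and all $p_i>0$. We identify a probability vector $q$ with the measure $\sum_iq_i\delta_{x_i}$. Its dual potential and Laguerre cells are
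\[
\psi_i(q)=\sup_{y\in\Omega}\{\ip{x_i}{y}-\varphi_q(y)\},\qquad C_i(q)=\{y\in\Omega:x_i\in\partial\varphi_q(y)\}.
\]
We have $T_q=x_i$ a.e.\ on $C_i(q)$ and $R(C_i(q))=q_i$. Put $D_{ij}=C_i(p)\cap C_j(p)$ and $R^+(D_{ij})=\int_{D_{ij}}\rho\,d\cH^{d-1}$, and write $i\sim j$ if $R^+(D_{ij})>0$. Given an i.i.d.\ sample $X_1,\dots,X_n$ from $P$ with frequency vector $\hat p_n$, we set $T^*=T_p$ and $\hat T_n=T_{\hat p_n}$.

\subsection{Reduction to chords}

For a unit vector $e$, a point $y'\in e^\perp$ and a level $\lambda>0$, the set
\[
I=\{y\in y'+\R e:\rho(y)>\lambda\}
\]
is a bounded open segment. If it is nonempty we call it a \emph{chord}, orient it by $e$, and denote its length by $|I|$ and its terminal point by $b_I$. Let $m_e$ be the measure $dy'\,d\lambda$ on the chords of direction $e$, and let $m=\int m_e\,de$. The total mass of $m_e$ is bounded uniformly in $e$, and $\int F\,dR=\int(\int_IF)\,m_e(dI)$ by Fubini's theorem.

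Let $g_Q$ be the derivative of $\varphi_Q$ along $I$. It is nondecreasing and equals $\ip{T_Q}{e}$ a.e. Define $\kappa_s$ by $\|x\|^s=\kappa_s\int|\ip xe|^s\,de$. Then
\begin{equation}\label{eq:slice}
\delta_s(Q,Q'):=\|T_Q-T_{Q'}\|_{L^s(R)}^s=\kappa_s\int\Big(\int_I|g_Q-g_{Q'}|^s\Big)m(dI).
\end{equation}
We encode $g_Q$ by its inverse and the integral of its inverse,
\[
Y_Q(I,\xi)=|\{y\in I:g_Q(y)>\xi\}|,\qquad \Theta_Q(I,\xi)=\int_I(g_Q-\xi)^+=\int_\xi^\infty Y_Q(I,u)\,du .
\]
Let $\mu$ be the measure $m(dI)\,d\xi$ and $\mu_K$ its restriction to $\{|\xi|\le K\}$. If $0<Y_p(I,\xi)<|I|$, let $\gamma(I,\xi)$ be the length of the interval $\{u:Y_p(I,u)=Y_p(I,\xi)\}$, and otherwise let $\gamma(I,\xi)=0$. Thus $\gamma(I,\xi)$ is the size of the jump of $g_p$ across the value $\xi$. We use the convention $0^0=1$.

\section{Stability and limit theorems}\label{sec:main}

\subsection{Assumptions}

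\begin{assumption}[Reference measure]\label{asp:R}
$R$ has a log-concave Lebesgue density on $\R^d$.
\end{assumption}

For $u\in(0,1]$, define
\[
\ell(u)=\begin{cases}1&\text{if $\Omega$ is bounded},\\ \log(3/u)&\text{otherwise},\end{cases}
\qquad
\ell_s(u)=\begin{cases}\ell(u)&\text{if }s\ge2,\\ \sqrt{\ell(u)\log(3/u)}&\text{if }1\le s<2.\end{cases}
\]
In all cases $1\le\ell_s(u)\le\log(3/u)$.

\begin{assumption}[Target measure]\label{asp:P}
For the given $s\in[1,\infty)$, one of the following holds.
\begin{enumerate}
\item[(a)] $\cX$ is bounded and $\sum_i\ell_s(p_i)\sqrt{p_i}<\infty$.
\item[(b)] $\inf_{i\ne j}\|x_i-x_j\|>0$ and $\sum_i\|x_i\|^\beta p_i<\infty$ for some $\beta>d+2(s\vee2)$.
\end{enumerate}
\end{assumption}

If $\Omega$ is bounded and $s\ge2$, the summability condition in (a) is exactly \eqref{eq:BDD}. Every finitely supported $P$ satisfies both (a) and (b). Perturbations of $p$ will lie in the separable Banach space
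\[
\HH_s=\Big\{h:\ \sum_ih_i=0,\ \ \|h\|_{\HH_s}:=\sum_i(1+\|x_i\|)\ell_s(p_i)|h_i|<\infty\Big\}.
\]

\subsection{Stability results}

\begin{theorem}[Stability in total variation]\label{thm:TV}
Suppose that Assumption \ref{asp:R} holds and $R$ has bounded support. There is a constant $C_R$, depending only on $R$, such that for all $M>0$ and all probability measures $Q,Q'$ on $B_M$,
\[
\|T_Q-T_{Q'}\|_{L^2(R)}^2\le C_RM^2\,\|Q-Q'\|_{\mathrm{TV}}.
\]
\end{theorem}

The bound is optimal up to the value of $C_R$. Indeed, if $Q$ and $Q'$ are carried by two antipodal points of $\partial B_M$, the left-hand side is at least $4M^2\|Q-Q'\|_{\mathrm{TV}}$.

\begin{theorem}[Derivative of the error]\label{thm:deriv}
Suppose that Assumption \ref{asp:R} holds and $\cX$ is bounded. For each $s\in[1,\infty)$ there is a bounded linear operator $\cD_s:\HH_s\to L^1(\mu)$ with the following property. If $t_n\downarrow0$ and $q_n,q_n'$ are probability vectors such that
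\begin{equation}\label{eq:dir}
(q_n-p)/t_n\to h\quad\text{and}\quad(q_n'-p)/t_n\to h'\quad\text{in }\HH_s,
\end{equation}
then $t_n^{-1}\|T_{q_n}-T_{q_n'}\|_{L^s(R)}^s\to\|\cD_s(h-h')\|_{L^1(\mu)}$. For finitely supported $h$,
\[
\cD_sh=\kappa_s\gamma^{s-1}\dot Yh,\qquad\text{where}\quad\dot Yh=\lim_{t\downarrow0}\frac{Y_{p+th}-Y_p}{t}\quad\text{in }L^1(\mu).
\]
\end{theorem}

For $s>1$, the derivative therefore adds up the jumps of $T^*$ along chords, each weighted by the $s$-th power of its size and by the speed at which it moves. For $s=1$, the continuous part of the variation of $T^*$ can contribute as well. Such a part occurs, for example, when $d=1$ and the atoms are dense in an interval.

\subsection{Limit theorems}

Let $\GG=(\GG_i)$ be a centered Gaussian sequence with $\E[\GG_i\GG_j]=p_i1_{\{i=j\}}-p_ip_j$.

\begin{theorem}[Limit distribution]\label{thm:limit}
Let $s\in[1,\infty)$. Under Assumptions \ref{asp:R} and \ref{asp:P}, there is an integrable random variable $V_s$ such that
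\[
\sqrt n\,\|\hat T_n-T^*\|_{L^s(R)}^s\dto V_s\qquad\text{and}\qquad\sqrt n\,\E\|\hat T_n-T^*\|_{L^s(R)}^s\to\E V_s .
\]
\begin{enumerate}
\item[(i)] In case (a), $V_s=\|\cD_s\GG\|_{L^1(\mu)}$, and all moments converge.
\item[(ii)] In case (b), the variables $\sqrt n\{(\psi_i-\psi_j)(\hat p_n)-(\psi_i-\psi_j)(p)\}$, $i\sim j$, converge in finite-dimensional distributions to a centered Gaussian family $(W_{ij})$, and
\[
V_s=\sum_{i<j,\ i\sim j}\|x_i-x_j\|^{s-1}R^+(D_{ij})\,|W_{ij}| .
\]
\item[(iii)] If $\cX$ has an isolated point and $P$ is not a point mass, then $V_s$ has a continuous distribution function.
\end{enumerate}
\end{theorem}

For finite $\cX$, part (ii) is \eqref{eq:SGK}. Next, let $\hat p_n^B$ be the frequency vector of $n$ draws with replacement from the sample, and put $\hat T_n^B=T_{\hat p_n^B}$.

\begin{theorem}[Bootstrap consistency]\label{thm:boot}
Under the assumptions of Theorem \ref{thm:limit}, the bounded Lipschitz distance between the law of $V_s$ and the conditional law of $\sqrt n\|\hat T_n^B-\hat T_n\|_{L^s(R)}^s$ given $X_1,\dots,X_n$ tends to zero in probability.
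\end{theorem}

\section{Applications}\label{sec:appl}

Fix $\alpha\in(0,1)$ and let $\hat\tau_n$ be the conditional $(1-\alpha)$-quantile of $\sqrt n\|\hat T_n^B-\hat T_n\|_{L^s(R)}^s$.

\begin{corollary}[Confidence sets]\label{cor:conf}
Under the assumptions of Theorem \ref{thm:limit}(iii), the probability that $\{T:\sqrt n\|\hat T_n-T\|_{L^s(R)}^s\le\hat\tau_n\}$ contains $T^*$ tends to $1-\alpha$.
\end{corollary}

For $s=1$ this is the confidence set proposed in \cite{SGK}, and computing it involves only the observed atoms. The corollary shows that it is valid for every nondegenerate distribution on $\mathbb Z^d$ with a finite moment of some order above $d+4$. This includes all distributions with Poisson or negative binomial marginals, whatever their dependence.

Theorem \ref{thm:TV} also gives a finite-sample bound. If $R$ has bounded support and $\cX\subset B_M$, then
\[
\E\|\hat T_n-T^*\|_{L^2(R)}^2\le C_RM^2\sum_i\big(p_i\wedge\sqrt{p_i/n}\big).
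\]
For $N$ atoms this is at most $C_RM^2\sqrt{N/n}$, regardless of their weights and positions.

\section{Optimality of the summability condition}\label{sec:sharp}

\begin{theorem}[Optimality]\label{thm:sharp}
Let $d\ge4$ and let Assumption \ref{asp:R} hold. For every $w:(0,1]\to[0,\infty)$ with $w(u)=o(\sqrt u)$ as $u\downarrow0$, there is a discrete $P$ with bounded support such that $\sum_iw(p_i)<\infty$ and, for every $s\in[1,\infty)$,
\[
\sqrt n\,\|\hat T_n-T^*\|_{L^s(R)}^s\to\infty\quad\text{in probability}.
\]
\end{theorem}

Most atoms in a bounded set are close to other atoms, so one might expect their sampling errors to cancel at little cost. The example prevents this. It has many cells whose neighbors in the Laguerre diagram all belong to distant atoms.

\section{Proofs}\label{sec:proofs}

In Sections \ref{sec:aux}--\ref{sec:unif}, all targets have second moment at most a fixed number $A$. Implied constants in these sections depend only on $R$ and $A$, unless stated otherwise.

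\subsection{Two auxiliary inequalities}\label{sec:aux}

\begin{lemma}\label{lem:rio}
Let $\pi$ be the projection of $\R$ onto a compact interval $J$. For a.e.\ chord $I$,
\[
\int_I(\pi g_Q-\pi g_{Q'})^2\le4\int_J|\Theta_Q(I,\xi)-\Theta_{Q'}(I,\xi)|\,d\xi .
\]
\end{lemma}

\begin{proof}
Let $E_+$ be the set of $\xi$ such that $\pi g_Q(y)<\xi<\pi g_{Q'}(y)$ for some $y\in I$, and define $E_-$ by exchanging $Q$ and $Q'$. These sets are open. They are disjoint because both functions are nondecreasing. Hence $\theta=\operatorname{dist}(\cdot,E_+^c)-\operatorname{dist}(\cdot,E_-^c)$ is $1$-Lipschitz and vanishes outside $J$. The function $F(u)=\int_J\theta'(\xi)(u-\xi)^+d\xi$ has derivative $\theta$, so
\[
F(g_{Q'})-F(g_Q)=\int_{\pi g_Q}^{\pi g_{Q'}}\theta\ \ge\ \tfrac14(\pi g_Q-\pi g_{Q'})^2 .
\]
The integral of the left-hand side over $I$ is $\int_J\theta'\,(\Theta_{Q'}-\Theta_Q)\,d\xi$.
\end{proof}

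\begin{lemma}\label{lem:trace}
There is $c_0>0$, depending only on $R$, such that for every $e$ and every Lipschitz function $v\ge0$ on $\R^d$,
\[
r_0\int v(b_I)\,m_e(dI)\le\cB(v):=\int\big(\ip{y}{\nabla v(y)}+c_0v(y)\big)\,dR(y).
\]
\end{lemma}

\begin{proof}
Let $\rho_\epsilon=\exp(-U)$ be the convolution of $\rho$ with a centered Gaussian density of small variance $\epsilon$. Then $U$ is smooth and convex \cite{Prekopa}, and $\max_{B_{r_0}}U-\inf U\le c_1$ uniformly for small $\epsilon$. Maximizing $U(y)+\ip{\nabla U(y)}{z-y}\le U(z)$ over $z\in B_{r_0}$ gives $r_0\|\nabla U(y)\|\le\ip{y}{\nabla U(y)}+c_1$. Multiply by $v\rho_\epsilon$ and integrate by parts to get
\[
r_0\int v\|\nabla\rho_\epsilon\|\le\int\big(\ip y{\nabla v}+(d+c_1)v\big)\rho_\epsilon .
\]
Put $c_0=d+c_1$ and let $\epsilon\to0$. Lower semicontinuity of the total variation yields $r_0\int v\,d|D\rho|\le\cB(v)$. By the coarea formula \cite[Chapter 5]{EG}, $\int v\,d|D\rho|=\int_0^\infty\int_{\partial\{\rho>\lambda\}}v\,d\cH^{d-1}d\lambda$. This is at least $\int v(b_I)\,m_e(dI)$, since the projection onto $e^\perp$ is $1$-Lipschitz.
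\end{proof}

\subsection{The Green function of a finite Laguerre diagram}\label{sec:green}

Here there are $N<\infty$ atoms. For $\psi\in\R^N$, let $\phi_\psi(y)=\max_i\{\ip{x_i}y-\psi_i\}$. The $i$-th cell is the set on which the $i$-th term attains the maximum, and we denote its $R$-measure by $G_i(\psi)$. Thus $\nabla\phi_\psi=T_{G(\psi)}$. The function $\Psi(\psi)=\int\phi_\psi\,dR$ has gradient $-G$, and
\begin{equation}\label{eq:B}
\cB(\phi_\psi)=(1+c_0)\Psi(\psi)+\ip\psi{G(\psi)} .
\end{equation}
The inequalities that define a cell are linear in $(y,\psi)$. By Pr\'ekopa's theorem \cite{Prekopa}, each $G_i$ is therefore \emph{log-concave} in $\psi$.

If $\phi$ is convex on $\R^d$ and $\int\|\nabla\phi\|\,dR\lesssim1$, then its subgradients on $B_{r_0}$ have norm $\lesssim1$. This follows from the Poincar\'e inequality on $B_{2r_0}$ and the interior gradient estimate for convex functions \cite[Section 6.3]{EG}. Consequently, for some $c\lesssim1$,
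\begin{equation}\label{eq:lower}
\phi(y)\ge\max_{B_{r_0}}\phi-c(1+\|y\|),\qquad y\in\R^d .
\end{equation}

Fix a probability vector $q$ with positive entries. Choose $\psi$ with $G(\psi)=q$ and $\max_{B_{r_0}}\phi_\psi=0$. Put $a_i=1+\psi_i$ and $\|h\|_a=\sum_ia_i|h_i|$. Then
\begin{equation}\label{eq:a}
1+r_0\|x_i\|\le a_i\lesssim(1+\|x_i\|)\ell(q_i),\qquad\ip aq\lesssim1 .
\end{equation}
The first inequality is immediate from the normalization. For the other two, use \eqref{eq:lower} and the identity $\psi_i=\ip{x_i}y-\phi_\psi(y)$ on the $i$-th cell. That cell contains a point with $\|y\|\lesssim\ell(q_i)$, which gives the second inequality, and integration against $R$ gives the third.

Fix $e$ such that the numbers $\xi_i=\ip{x_i}e$ are distinct. This holds for a.e.\ $e$. For $f\in\R^N$, let $\tilde f(I,\cdot)$ be the piecewise linear interpolation of the points $(\xi_i,f_i)$, where $i$ ranges over the cells met by $I$, extended by constants on both sides.

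\begin{lemma}\label{lem:lin}
Near $\psi$, the maps $G$, $Y_{G(\cdot)}-Y_q\in L^2(m_e\otimes d\xi)$ and $\Theta_{G(\cdot)}(\cdot,\xi)\in L^1(m_e)$ are continuously differentiable. Their derivatives along $\psi-tf$ at $t=0$ are $Lf$, $\partial_\xi\tilde f$ and $\tilde f(I,\infty)-\tilde f(I,\xi)$, respectively. The matrix $L$ is symmetric, with zero row sums and nonpositive off-diagonal entries. If $w\in\R^N$ and $\Gamma(I,\cdot)$ is Lipschitz with $\Gamma(I,\xi_i)=w_i$ for the cells met by $I$, then
\begin{equation}\label{eq:form}
\ip w{Lf}=\iint\partial_\xi\Gamma\,\partial_\xi\tilde f\,d\xi\,dm_e .
\end{equation}
\end{lemma}

\begin{proof}
We first check that for a.e.\ chord, no point of its closure lies in three cells and neither endpoint lies in two. Three cells with non-collinear atoms meet in dimension at most $d-2$. Three cells with collinear atoms do not meet, as the middle one would then lie in a hyperplane. Next, the hyperplane $H$ on which two of the affine functions agree separates two cells of positive mass, so it meets $\Omega$. If $\lambda<\sup_H\rho$, then $H$ passes through the open convex set $\{\rho>\lambda\}$. If $\lambda>\sup_H\rho$, then $H\cap\partial\{\rho>\lambda\}\subset H\cap\partial\Omega$. In both cases $H\cap\partial\{\rho>\lambda\}$ is $\cH^{d-1}$-null, which proves the claim.

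Such a chord meets its cells in increasing order of $\xi_i$, and the list of these cells is locally constant in $\psi$. Along $\psi-tf$, the point where the chord passes from cell $i$ to cell $j$ has velocity $-(f_j-f_i)/(\xi_j-\xi_i)$. Moreover, $Y_{G(\psi)}(I,\xi)$ is Lipschitz in $\psi$ uniformly in $(I,\xi)$, and it does not depend on $\psi$ when $|\xi|>\max_i|\xi_i|$. Dominated convergence gives continuous differentiability and the stated derivatives. Since $G_i$ is the $m_e$-integral of the length of the part of $I$ in cell $i$, it also gives
\[
\ip w{Lf}=\int\sum\frac{(w_j-w_i)(f_j-f_i)}{\xi_j-\xi_i}\,m_e(dI),
\]
where the sum runs over the passages $i\to j$ along $I$. The remaining claims follow from this formula.
\end{proof}

\begin{lemma}\label{lem:green}
If $f\in\R^N$ and $\ip qf=0$, then
\[
\sum_iq_i|f_i|+\sup_{\xi}\int|\tilde f(I,\xi)|\,m_e(dI)\lesssim\|Lf\|_a .
\]
\end{lemma}

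\begin{proof}
\underline{Step 1}. Given a set of indices $S$ with $\sum_{i\in S}q_i\le1/2$, we construct $b\in\R^N$ such that
\begin{equation}\label{eq:barrier}
0\le b_i\lesssim a_i\ \text{ for all }i,\qquad(Lb)_i\ge q_i\log\tfrac32\ \text{ for }i\in S .
\end{equation}
Minimize $\Psi(\psi-b)-\frac32\ip qb$ over the vectors $b\ge0$ that vanish off $S$. The objective is at least $\frac14\max_ib_i$ minus a constant, so a minimizer $b$ exists. For $i\in S$ it satisfies $G_i(\psi-b)\ge\frac32q_i$, with equality if $b_i>0$. On the other hand, $b_i=0$ implies $G_i(\psi-b)\le q_i$. Hence $G_i(\psi-b)=\frac32q_i$ on $S$ and $G_i(\psi-b)\le q_i$ off $S$. Concavity of $\log G_i$ gives $\log G_i(\psi-b)\le\log q_i+(Lb)_i/q_i$, which is the second part of \eqref{eq:barrier}.

The cells of $\phi_{\psi-b}$ with $i\notin S$ have total mass at least $1/4$. On such a cell, $\phi_{\psi-b}(y)\le\ip{x_i}y$ because $\psi_i\ge0$. By Markov's inequality, one of them contains a point $y$ with $\|x_i\|+\|y\|\lesssim1$. Since $G(\psi-b)\le\frac32q$, we may apply \eqref{eq:lower} to $\phi_{\psi-b}$ at this point. We obtain $b_j-\psi_j\le\phi_{\psi-b}(0)\lesssim1$ for all $j$, which completes the proof of \eqref{eq:barrier}.

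\underline{Step 2}. Let $h=Lf$, let $c$ be a median of $f$ under $q$, and put $v=(f-c)^+$ and $S=\{i:v_i>0\}$. The signs of the entries of $L$ give $(Lv)_i\le h_i$ on $S$ and $(Lv)_i\le0$ off $S$. Thus $(Lv)^+\le|h|$, and by \eqref{eq:barrier},
\begin{equation}\label{eq:qv}
\ip qv\lesssim\ip v{Lb}=\ip{Lv}b\lesssim\|h\|_a .
\end{equation}
Apply Lemma \ref{lem:trace} to $\phi_{\psi-tv}-\phi_\psi\ge0$, divide by $t$, and let $t\downarrow0$. By \eqref{eq:B},
\[
r_0\int\tilde v(I,\infty)\,dm_e\le c_0\ip qv+\ip a{Lv}=c_0\ip qv+2\|(Lv)^+\|_a-\|Lv\|_a .
\]
Hence $\int\tilde v(I,\infty)\,dm_e+\|Lv\|_a\lesssim\|h\|_a$. Now fix $\xi$ and put $\chi_i=(\xi_i-\xi)^+-(-\xi)^+$, so that $|\chi_i|\le\|x_i\|\lesssim a_i$. By \eqref{eq:form},
\begin{equation}\label{eq:vxi}
\int\tilde v(I,\xi)\,dm_e=\int\tilde v(I,\infty)\,dm_e-\ip\chi{Lv}\lesssim\|h\|_a .
\end{equation}
The bounds \eqref{eq:qv} and \eqref{eq:vxi} hold for $(f-c)^-$ as well. Finally, $\ip qf=0$ gives $|c|\le\sum_iq_i|f_i-c|\lesssim\|h\|_a$, and the lemma follows.
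\end{proof}

\subsection{Proof of Theorem \ref{thm:TV}}\label{sec:unif}

We prove a more general statement. Write $\|F\|_*=\sup_\xi\int|F(I,\xi)|\,m(dI)$.

\begin{proposition}\label{prop:unif}
Let $q,q'$ be probability vectors on a countable set, with second moments at most $A$. Put $h=q'-q$ and $\bar q=q\vee q'$, and discard the atoms with $\bar q_i=0$. Then, for all $K>0$,
\begin{align}
\|\Theta_{q'}-\Theta_q\|_*&\lesssim\textstyle\sum_i(1+\|x_i\|)\ell(\bar q_i)|h_i|,\label{eq:U1}\\
\|Y_{q'}-Y_q\|_{L^1(\mu_K)}&\lesssim\textstyle\sqrt K\sum_i(1+\|x_i\|)\ell_1(\bar q_i)|h_i|.\label{eq:U2}
\end{align}
If in addition $|h_i|\le q_i/2$ for all $i$, and $E=\sum_i(1+\|x_i\|)\ell(q_i)h_i^2/q_i$, then for $\lambda\in[0,1]$,
\begin{align}
\|Y_{q'}-Y_q\|_{L^2(\mu)}^2&\lesssim E,\label{eq:U3}\\
\|\Theta_{q+\lambda h}-(1-\lambda)\Theta_q-\lambda\Theta_{q'}\|_*&\lesssim\lambda E.\label{eq:U4}
\end{align}
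\end{proposition}

\begin{proof}
\underline{Step 1: first derivatives}. Work in the setting of Section \ref{sec:green}, and let $h$ be any vector with zero sum. By Lemma \ref{lem:green}, the kernel of $L$ consists of the constant vectors. So there is a unique $f$ with $Lf=h$ and $\ip qf=0$. By the inverse function theorem, $G$ has a $C^1$ right inverse near $q$, which maps $q+th$ to $\psi-tf+o(t)$. Lemmas \ref{lem:lin} and \ref{lem:green} give
\begin{equation}\label{eq:D1}
\big\|\partial_t|_{t=0}\,\Theta_{q+th}(\cdot,\xi)\big\|_{L^1(m_e)}\lesssim\|h\|_a .
\end{equation}

Let $1_j$ be the $j$-th coordinate vector, and let $f^j$ solve $Lf^j=1_j-q$ with $\ip q{f^j}=0$. Then $f=\sum_jh_jf^j$, and $f^j_i=\ip{Lf^i}{f^j}$ is symmetric in $(i,j)$. Also $\sum_iq_i|f_i^j|\lesssim a_j$, by Lemma \ref{lem:green} and \eqref{eq:a}. Using \eqref{eq:form} and $2|h_ih_j|\le h_i^2q_j/q_i+h_j^2q_i/q_j$, we get
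\begin{equation}\label{eq:D3}
\iint(\partial_\xi\tilde f)^2\,d\xi\,dm_e=\ip fh=\sum_{i,j}h_ih_jf^j_i\lesssim E_a:=\sum_ja_jh_j^2/q_j .
\end{equation}
Next, let $\theta(u)=\operatorname{sign}(u)\log(1+|u|/a_j)$. By \eqref{eq:form} with $\Gamma=\theta(\tilde f^j)$,
\[
\iint\frac{(\partial_\xi\tilde f^j)^2}{a_j+|\tilde f^j|}\,d\xi\,dm_e=\ip{\theta(f^j)}{1_j-q}\le\log\Big(1+\frac{|f^j_j|}{a_j}\Big)+\sum_i\frac{q_i|f^j_i|}{a_j}\lesssim\log\frac3{q_j}.
\]
Lemma \ref{lem:green} also gives $\int\!\int_{-K}^K(a_j+|\tilde f^j|)\,d\xi\,dm_e\lesssim Ka_j$. The Cauchy--Schwarz inequality and summation over $j$ yield
\begin{equation}\label{eq:D2}
\int\!\!\int_{-K}^K|\partial_\xi\tilde f|\,d\xi\,dm_e\lesssim\sqrt K\sum_j\sqrt{a_j\log(3/q_j)}\,|h_j| .
\end{equation}

\underline{Step 2: second differences}. In the same setting, we show that for every $\xi$,
\begin{equation}\label{eq:D4}
\limsup_{t\to0}\ t^{-2}\big\|(\Theta_{q+th}+\Theta_{q-th}-2\Theta_q)(\cdot,\xi)\big\|_{L^1(m_e)}\lesssim E_a .
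\end{equation}
Let $\psi^\pm=\psi\mp tf+o(t)$ satisfy $G(\psi^\pm)=q\pm th$, and put
\[
\psi^\circ=\tfrac12(\psi^++\psi^-),\qquad q^\circ=G(\psi^\circ),\qquad v=\tfrac12(\phi_{\psi^+}+\phi_{\psi^-})-\phi_{\psi^\circ}\ge0 .
\]
Log-concavity gives $q_i^\circ\ge(q_i^2-t^2h_i^2)^{1/2}\ge q_i-t^2h_i^2/q_i$. Thus $\|(q^\circ-q)^-\|_a\le t^2E_a$, and $q^\circ-q=O(t^2)$ because both vectors sum to one. The Hessian of $\Psi$ at $\psi$ is $L$, so $\int v\,dR=\frac12t^2\ip fh+o(t^2)$. By \eqref{eq:B},
\begin{align*}
\cB(v)&=(1+c_0)\int v\,dR+\tfrac t2\ip{\psi^+-\psi^-}h+\ip{\psi^\circ}{q-q^\circ}\\
&=\tfrac12(c_0-1)t^2\ip fh+2\|(q^\circ-q)^-\|_a-\|q^\circ-q\|_a+o(t^2).
\end{align*}
Together with \eqref{eq:D3}, this shows
\begin{equation}\label{eq:gap}
\cB(v)+\|q^\circ-q\|_a\lesssim t^2E_a+o(t^2),
\end{equation}
and both terms on the left are nonnegative. Now
\[
\Theta_{G(\psi)}(I,\xi)=\phi_\psi(b_I)-\min_{0\le u\le|I|}\{\phi_\psi(b_I-ue)+\xi u\}.
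\]
The minimum is convex in $\psi$, since $\phi_\psi(y)$ is jointly convex in $(\psi,y)$. Hence the function $F=\frac12(\Theta_{q+th}+\Theta_{q-th})-\Theta_{q^\circ}$ satisfies $F(I,\xi)\le v(b_I)$. Moreover, $\int F(I,\xi)\,dm_e=\ip\chi{q-q^\circ}$ with $\chi$ as in \eqref{eq:vxi}. Since $|F|=2F^+-F$, Lemma \ref{lem:trace} bounds $\int|F(I,\xi)|\,dm_e$ by a constant times the left-hand side of \eqref{eq:gap}. Finally, differentiability at $q$ and \eqref{eq:D1} give $\|(\Theta_{q^\circ}-\Theta_q)(\cdot,\xi)\|_{L^1(m_e)}\lesssim\|q^\circ-q\|_a+o(t^2)$. This proves \eqref{eq:D4}.

\underline{Step 3: integration}. Let $q,q'$ be as in the proposition, with finitely many atoms. For $u\in(0,1)$ we have $q+uh\ge(u\wedge(1-u))\bar q$, so
\[
\ell(q_i+uh_i)\le\ell(\bar q_i)\log\frac3{u\wedge(1-u)},
\]
and likewise for $\ell_1$. Apply \eqref{eq:D1}, \eqref{eq:D2} and \eqref{eq:D3} at $q+uh$, use \eqref{eq:a}, and integrate over $u$ and $e$. This proves \eqref{eq:U1}--\eqref{eq:U3}; the endpoints $u=0,1$ are reached by qualitative stability.

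For \eqref{eq:U4}, fix $\xi$ and a measurable function $\zeta$ of the chord with $|\zeta|\le1$, and put $\Lambda(u)=\int\zeta\,\Theta_{q+uh}(\cdot,\xi)\,dm_e$. Schwarz's theorem states that a continuous function is convex if its upper symmetric second derivative is nonnegative everywhere \cite[Chapter I, Section 10]{Zygmund}. So \eqref{eq:D4} shows that both functions $cEu^2\pm\Lambda(u)$ are convex on $[0,1]$ for some $c\lesssim1$. Hence $|\Lambda(\lambda)-(1-\lambda)\Lambda(0)-\lambda\Lambda(1)|\le c\lambda E$. Take the supremum over $\zeta$ and integrate over $e$.

For infinitely many atoms, move the mass of the atoms $i>N$ to $x_1$, in both $q$ and $q'$, and let $N\to\infty$. This preserves the condition $|h_i|\le q_i/2$. The right-hand sides converge, and qualitative stability and Fatou's lemma handle the left-hand sides.
\end{proof}

Let $\pi_K$ be the projection onto $[-K,K]$, and define $\delta_{s,K}$ by the right-hand side of \eqref{eq:slice} with $\pi_Kg$ in place of $g$. It increases with $K$, and it equals $\delta_s$ for targets on $B_K$. In the setting of Proposition \ref{prop:unif},
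\begin{equation}\label{eq:Lip}
\delta_{s,K}(q,q')\lesssim\sum_i(1+\|x_i\|)\ell_s(q_i\vee q_i')|q_i-q_i'|,
\end{equation}
with a constant that also depends on $s$ and $K$. For $s\ge2$ this follows from Lemma \ref{lem:rio} and \eqref{eq:U1}. For $s<2$ it follows from \eqref{eq:U2}, because $\delta_{1,K}(q,q')=\kappa_1\|Y_q-Y_{q'}\|_{L^1(\mu_K)}$.

To prove Theorem \ref{thm:TV}, scale so that $M=1$. For finitely supported targets the claim is \eqref{eq:Lip} with $s=2$ and $K=1$. In general, push $Q$ and $Q'$ forward by a common finitely-valued map $B_1\to B_1$. This does not increase their total variation distance. Let the map converge uniformly to the identity and use qualitative stability. \qed

\subsection{Proof of Theorem \ref{thm:deriv}}

The theorem follows from the next proposition on taking $K>\sup_i\|x_i\|$. Let $\gamma_K(I,\xi)$ be the length of $\{u\in[-K,K]:Y_p(I,u)=Y_p(I,\xi)\}$.

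\begin{proposition}\label{prop:deriv}
Let $P$ have finite second moment, and let $s\ge1$.
\begin{enumerate}
\item[(i)] For finitely supported $h$ with zero sum, $(Y_{p+th}-Y_p)/t$ converges as $t\downarrow0$, in every $L^1(\mu_K)$, to a limit $\dot Yh$. The limit is linear in $h$ and vanishes where $Y_p\in\{0,|I|\}$.
\item[(ii)] The map $\cD_{s,K}h=\kappa_s\gamma_K^{s-1}\dot Yh$ extends to a bounded operator $\HH_s\to L^1(\mu_K)$. If $q_n,q_n'$ satisfy \eqref{eq:dir} and have bounded second moments, then
\begin{equation}\label{eq:derivK}
t_n^{-1}\delta_{s,K}(q_n,q_n')\to\|\cD_{s,K}(h-h')\|_{L^1(\mu_K)} .
\end{equation}
For $s=1$, we also have $(Y_{q_n}-Y_p)/t_n\to\dot Yh$ in $L^1(\mu_K)$, where $\dot Y$ is extended to $\HH_1$ by continuity.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{Step 1}. Fix $h$ as in (i), and put $D_t=(\Theta_{p+th}-\Theta_p)/t$ and $Z_t=(Y_{p+th}-Y_p)/t=-\partial_\xi D_t$. By \eqref{eq:U4}, $\|D_{\lambda t}-D_t\|_*=O(t)$ uniformly in $\lambda\in(0,1]$. So there is a function $\dot\Theta h$ with
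\begin{equation}\label{eq:rate}
\|D_t-\dot\Theta h\|_{L^1(\mu_K)}=O(t)\quad\text{for every }K .
\end{equation}
The map $\dot\Theta$ is positively homogeneous. Applying \eqref{eq:U4} to $p+th$ and $p+th'$ with $\lambda=1/2$ shows that it preserves midpoints, so it is linear. By \eqref{eq:U3}, $Z_t$ is bounded in $L^2(\mu)$. Therefore it converges weakly to $\dot Yh:=-\partial_\xi\dot\Theta h\in L^2(\mu)$, which is linear in $h$.

\underline{Step 2}. We show that the convergence is strong in $L^1(\mu_K)$. Let $\cA^+_\epsilon$ and $\cA^-_\epsilon$ denote averaging over $[\xi,\xi+\epsilon]$ and $[\xi-\epsilon,\xi]$, and take $\epsilon=Mt$ for a fixed $M$. Since $Y_{p+th}$ and $Y_p$ are nonincreasing in $\xi$,
\[
\cA_\epsilon^+Z_t-\eta_t\le Z_t\le\cA_\epsilon^-Z_t+\eta_t,\qquad\eta_t=\frac{Y_p(I,\xi-Mt)-Y_p(I,\xi+Mt)}t .
\]
Because $P$ is discrete, $Y_p(I,\cdot)$ is the tail function of a purely atomic measure for a.e.\ $I$. Its derivative thus vanishes a.e., and $\eta_t\to0$ a.e. The averages $\cA^\pm_\epsilon Z_t$ are difference quotients of $-D_t$, so \eqref{eq:rate} gives $\|\cA_\epsilon^\pm(Z_t-\dot Yh)\|_{L^1(\mu_K)}\le c/M$ for small $t$, with $c$ independent of $M$. Also $\cA^\pm_\epsilon\dot Yh\to\dot Yh$ in $L^2(\mu)$. Since $M$ is arbitrary, $Z_t\to\dot Yh$ in $\mu_K$-measure, and the $L^2$ bound gives convergence in $L^1(\mu_K)$.

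On $\{Y_p=0\}$ we have $Z_t\ge0$, so $\dot Yh\ge0$. The same holds for $-h$, so $\dot Yh=0$ there. The set $\{Y_p=|I|\}$ is treated in the same way, and (i) is proved. Similarly, if $\xi<\xi'$ and $Y_p(I,\xi)=Y_p(I,\xi')$, then $Z_t(I,\xi)\ge Z_t(I,\xi')$. Applying this to $h$ and $-h$ shows that $\dot Yh(I,\cdot)$ is a.e.\ constant on each interval on which $Y_p(I,\cdot)$ is constant.

\underline{Step 3}. We prove \eqref{eq:derivK} along $q=p+th$ and $q'=p+th'$ for finitely supported $h,h'$. The case $s=1$ follows from Step 2. Let $s>1$. The set $\{g_q>\xi',\,g_{q'}\le\xi\}$ has length $(Y_q(\xi')-Y_{q'}(\xi))^+$, so Fubini's theorem gives
\[
\frac1t\int_I\big((\pi_Kg_q-\pi_Kg_{q'})^+\big)^s=s(s-1)\iint_{-K<\xi<\xi'<K}(\xi'-\xi)^{s-2}\Big(Z_t(\xi')-Z_t'(\xi)-\frac{Y_p(\xi)-Y_p(\xi')}t\Big)^+d\xi\,d\xi',
\]
where $Z_t'$ is the quotient for $h'$. Integrate over $I$. The kernel is integrable in each variable, uniformly in the other, so replacing $Z_t,Z_t'$ by $\dot Yh,\dot Yh'$ causes an error $o(1)$. By dominated convergence, only the pairs with $Y_p(\xi)=Y_p(\xi')$ contribute in the limit. By the constancy shown in Step 2, the limit is $\int\gamma_K^{s-1}(\dot Yh-\dot Yh')^+\,d\mu_K$. Exchange $h$ and $h'$ and add.

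\underline{Step 4}. Step 3 and \eqref{eq:Lip} show that $\cD_{s,K}$ is bounded on the finitely supported vectors, which are dense in $\HH_s$. If $q_n$ satisfies \eqref{eq:dir} and $h^0\in\HH_s$ is finitely supported, then $p+t_nh^0\ge p/2$ for large $n$, and \eqref{eq:Lip} gives
\[
\limsup_nt_n^{-1}\delta_{s,K}(q_n,p+t_nh^0)\lesssim\|h-h^0\|_{\HH_s}.
\]
The same holds for $q_n'$. Since $\delta_{s,K}^{1/s}$ satisfies the triangle inequality, \eqref{eq:derivK} follows from Step 3 by approximation. The last claim follows in the same way from Step 2 and \eqref{eq:U2}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:limit} and \ref{thm:boot} and Corollary \ref{cor:conf}}

For unbounded $\cX$ we must remove the truncation. Implied constants may now depend on $P$, $s$ and $\beta$.

\begin{lemma}\label{lem:tail}
Under Assumption \ref{asp:P}(b), $\sum_i(1+\|x_i\|)\log(3/p_i)\sqrt{p_i}<\infty$. Moreover, let $q$ be a random probability vector with second moment at most $A$, such that $\E q_i\le2p_i$ and $\E(q_i-p_i)^2\le2p_i/n$ for all $i$. Let $q'$ have the same properties. Then, for some $\eta>0$ and uniformly in $n\ge1$ and $K\ge1$,
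\[
\sqrt n\,\E\big[\delta_s(q,q')-\delta_{s,K}(q,q')\big]\lesssim K^{-\eta}.
\]
\end{lemma}

\begin{proof}
Put $s'=s\vee2$ and $\omega_i=(1+\|x_i\|)\log(3/p_i)$. Choose $\epsilon>0$ so that $\nu:=(1-\epsilon)(\beta+d)/2>d+s'$. For $r\ge1$, let $\tau=r^{-(\beta+d)/2}$. There are $\lesssim u^d$ atoms with $u\le1+\|x_i\|<2u$, and their total mass is $\lesssim u^{-\beta}$. Since $\log(3/p_i)(\sqrt{p_i}\wedge\tau)\lesssim(\sqrt{p_i}\wedge\tau)^{1-\epsilon}$, Jensen's inequality on each of these shells gives
\begin{equation}\label{eq:count}
\sum_i\omega_i(\sqrt{p_i}\wedge\tau)\lesssim\sum_{u=1,2,4,\dots}u^{d+1}(u\vee r)^{-\nu}\lesssim r^{d+1-\nu}.
\end{equation}
Taking $r=1$ proves the first claim.

Define $N_r(q)=\sup_{\xi\ge r/4}\int|\Theta_q-\Theta_p|(I,\xi)\,m(dI)$. Since $\Theta\ge0$,
\begin{equation}\label{eq:trivial}
N_r(q)\le\sum_{\|x_i\|\ge r/4}\|x_i\|(p_i+q_i).
\end{equation}
We improve this bound by first enlarging the perturbation $h=q-p$. For $t\ge1$, put
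\[
S=\{i:|h_i|\le p_i/(4t)\},\qquad\sigma=\sum_{i\in S}h_i,\qquad h'=h1_S-\sigma p .
\]
Then $h'$ has zero sum and $|th_i'|\le p_i/2$. Also $\sigma^2\le\sum_{i\in S}h_i^2/p_i$ and $|\sigma|\le\sum_{i\notin S}|h_i|$. Apply \eqref{eq:U4} to $p$ and $p+th'$ with $\lambda=1/t$, \eqref{eq:U1} to $p+h'$ and $q$, and \eqref{eq:trivial} to $p+th'$. This gives
\[
N_r(q)\lesssim\frac{N_r(p+th')}t+t\sum_i\frac{\omega_ih_i'^2}{p_i}+\sum_i\omega_i|h_i-h_i'|\lesssim\frac{r^{1-\beta}}t+\sum_i\omega_i\Big(|h_i|\wedge\frac{th_i^2}{p_i}\Big).
\]
If $\tau\sqrt n\ge1$, take $t=\tau\sqrt n$ and use \eqref{eq:count} to get $\sqrt n\,\E N_r(q)\lesssim r^{d+1-\nu}$. If $\tau\sqrt n<1$, the same bound follows directly from \eqref{eq:trivial}.

Now let $x\ne x'$ be atoms with $\|x'\|\le\|x\|\in[r,2r)$, and let $\pi$ be the projection onto $[r/4,2r]$. Consider the unit vectors $x/\|x\|$ and $\pm(x-x')/\|x-x'\|$, with the sign that makes their inner product nonnegative. Every $e$ within distance $1/5$ of their normalized sum has inner product at least $1/2$ with both. For such $e$ we have $|\pi\ip xe-\pi\ip{x'}e|\ge\|x-x'\|/16$. As the atoms are separated,
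\[
\|x-x'\|^s\lesssim r^{s'-2}\|x-x'\|^2\lesssim r^{s'-2}\int(\pi\ip xe-\pi\ip{x'}e)^2\,de .
\]
Lemma \ref{lem:rio} therefore gives
\[
\delta_s(q,q')-\delta_{s,K}(q,q')\le\int_{\{\|T_q\|\vee\|T_{q'}\|>K\}}\|T_q-T_{q'}\|^s\,dR\lesssim\sum_{r=K,2K,4K,\dots}r^{s'-1}\big(N_r(q)+N_r(q')\big).
\]
Taking expectations proves the lemma with $\eta=\nu-d-s'$.
\end{proof}

\noindent\underline{Step 1: convergence in distribution}. Let $\hat p_n^{B'}$ be a second bootstrap frequency vector, conditionally independent of $\hat p_n^B$. We have
\begin{equation}\label{eq:CLT}
\sqrt n\,\big(\hat p_n-p,\ \hat p_n^B-\hat p_n,\ \hat p_n^{B'}-\hat p_n\big)\dto(\GG,\GG',\GG'')\quad\text{in }\HH_s^3,
\end{equation}
where $\GG',\GG''$ are independent copies of $\GG$. Indeed, the finite-dimensional distributions converge by the multinomial central limit theorem, applied conditionally for the last two components. The $i$-th coordinate of each component has second moment at most $p_i$, and $\sum_i(1+\|x_i\|)\ell_s(p_i)\sqrt{p_i}<\infty$, so the tails are uniformly small. In case (b), \eqref{eq:CLT} holds in $\HH_1^3$ by Lemma \ref{lem:tail}.

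In case (a), take $K>\sup_i\|x_i\|$, so that $\delta_{s,K}=\delta_s$. In case (b), put $A=1+\E\|X_1\|^2$, and replace each of the three frequency vectors by $p$ whenever its second moment exceeds $A$. By Chebyshev's inequality this happens with probability tending to zero. The modified vectors satisfy the conditions of Lemma \ref{lem:tail}.

Let $V_{s,K}=\|\cD_{s,K}\GG\|_{L^1(\mu_K)}$, which increases with $K$, and let $V_s=\lim_KV_{s,K}$. By \eqref{eq:derivK}, \eqref{eq:CLT} and the extended continuous mapping theorem \cite[Theorem 1.11.1]{vdVW}, the vector
\begin{equation}\label{eq:triple}
\sqrt n\,\big(\delta_{s,K}(\hat p_n,p),\ \delta_{s,K}(\hat p_n^B,\hat p_n),\ \delta_{s,K}(\hat p_n^{B'},\hat p_n)\big)
\end{equation}
converges in distribution to three independent copies of $V_{s,K}$. Its first coordinate is bounded in $L^2$, by \eqref{eq:Lip} and Minkowski's inequality, so its mean converges too. In case (b), Lemma \ref{lem:tail} now shows that $\E[V_s-V_{s,K}]\lesssim K^{-\eta}$, and that both conclusions hold with $\delta_s$ and $V_s$ in place of $\delta_{s,K}$ and $V_{s,K}$.

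The modification of $\hat p_n$ does not affect the limit of the mean. By the Marcinkiewicz--Zygmund inequality it occurs with probability $O(n^{-\beta/4})=o(1/n)$. The unmodified $\delta_s(\hat p_n,p)$ is bounded in $L^2$ because $\beta>2s$. So the mean changes by $o(n^{-1/2})$.

\medskip\noindent\underline{Step 2: the bootstrap}. Let $S_n,S_n'$ be the last two coordinates of \eqref{eq:triple}, without truncation or modification. For bounded continuous $F$, the variable $U_n=\E[F(S_n)\mid X_1,\dots,X_n]$ satisfies $\E U_n\to\E F(V_s)$ and $\E U_n^2=\E[F(S_n)F(S_n')]\to(\E F(V_s))^2$. Hence $U_n\to\E F(V_s)$ in probability. Applying this to a countable convergence-determining class proves Theorem \ref{thm:boot}.

\medskip\noindent\underline{Step 3: part (i)}. By \eqref{eq:Lip}, it suffices to bound all moments of $\sqrt n\|\hat p_n-p\|_{\HH_s}$. Its mean is bounded. For a sum $\Sigma_n$ of i.i.d.\ vectors $\zeta_j$ in a separable Banach space and $k\ge2$, de Acosta's inequality \cite{deAcosta} gives $\E\big|\|\Sigma_n\|-\E\|\Sigma_n\|\big|^k\le c_kn^{k/2}\E\|\zeta_1\|^k$. Here $\E\|\zeta_1\|^k\lesssim1+\sum_ip_i\log^k(3/p_i)$, which is finite by \eqref{eq:BDD}.

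\medskip\noindent\underline{Step 4: part (ii)}. Convex functions are locally Lipschitz and $\cX$ is locally finite, so the cells $C_i(p)$ form a locally finite cover of $\Omega$. As in Lemma \ref{lem:lin}, a.e.\ chord passes from one cell to the next at points that lie in exactly two cells. Consider such a passage from $C_i(p)$ to $C_j(p)$, and let $q_n$ be as in Proposition \ref{prop:deriv}(ii) with $s=1$. By qualitative stability, for large $n$ only the cells $C_i(q_n)$ and $C_j(q_n)$ meet a fixed small neighborhood of the passage, and the chord passes between them there. So for $\xi$ between $\xi_i=\ip{x_i}e$ and $\xi_j=\ip{x_j}e$,
\[
(Y_{q_n}-Y_p)(I,\xi)=\frac{(\psi_i-\psi_j)(q_n)-(\psi_i-\psi_j)(p)}{\xi_j-\xi_i}\qquad\text{for large }n .
\]
The chords that cross $D_{ij}$ have $m_e$-measure $R^+(D_{ij})|\xi_i-\xi_j|/\|x_i-x_j\|$. For $i\sim j$, Proposition \ref{prop:deriv}(ii) therefore shows that the numerator divided by $t_n$ converges to a continuous linear functional $w_{ij}(h)$ on $\HH_1$. It also shows that $\dot Yh=w_{ij}(h)/(\xi_j-\xi_i)$ at these $(I,\xi)$. Together with \eqref{eq:CLT}, this proves the first claim, with $W_{ij}=w_{ij}(\GG)$. Such pairs $(I,\xi)$ exhaust $\{0<Y_p<|I|\}$ up to a null set. By monotone convergence in $K$,
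\[
V_s=\kappa_s\int\sum_{i<j,\ i\sim j}\frac{R^+(D_{ij})\,|\ip{x_i-x_j}e|^s}{\|x_i-x_j\|}\,|W_{ij}|\,de,
\]
which is the stated series.

\medskip\noindent\underline{Step 5: part (iii) and Corollary \ref{cor:conf}}. In both cases, $V_s$ is the norm of a centered Gaussian element of a separable Banach space. Its support therefore contains $0$, and its law has no atom in $(0,\infty)$ \cite[Theorem 11.1]{DLS}. If $x_i$ is at distance at least $c>0$ from the other atoms, then $\delta_s(\hat p_n,p)\ge c^s|\hat p_{n,i}-p_i|$. So $V_s$ is stochastically larger than $c^s|\GG_i|$, and it has no atom at $0$ either. Corollary \ref{cor:conf} follows from Theorems \ref{thm:limit} and \ref{thm:boot} and the continuity of the limit law \cite[Lemma 23.3]{vdV}. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Put $k=d-1\ge3$ and write $y=(y_1,y')\in\R\times\R^k$. We construct a Lipschitz convex function $\varphi$ and let $P$ be the law of $\nabla\varphi$ under $R$. A cell of a convex function is a maximal convex set with nonempty interior on which the function is affine. Implied constants depend only on $R$.

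\medskip\noindent\underline{Step 1: a building block}. Fix an integer $N\ge1$. Let $F_0(y')=\|y'\|_1$, and for $1\le j\le N$ let
\[
\Gamma_j=2^{-j}\mathbb Z^k\cap[-\tfrac12,\tfrac12]^k,\qquad F_j(y')=\|y'\|_1\vee\max_{b\in\Gamma_j}\big\{k+\ip b{y'}-\tfrac12\|b\|^2\big\}.
\]
The inner maximum equals $k+\frac12\|y'\|^2-\frac12\operatorname{dist}(y',\Gamma_j)^2$. Hence $0\le F_j-F_{j-1}\lesssim4^{-j}$, and the difference vanishes when $\|y'\|_1\ge2k$. Define $\eta_0=0$ and $\eta_j=\eta_{j-1}+\frac14(N-j+1)^{-2}$, so that $\eta_N<1/2$, and put
\[
\Phi^0(y)=\max_{0\le j\le N}\big\{(1-\eta_j)|y_1|+F_j(y')\big\}.
\]
The $j$-th term, $j\ge1$, contributes $\lesssim2^{jk}$ cells. Comparison with the preceding term shows that on these cells $\|y'\|_1\le2k$ and $|y_1|\lesssim4^{-j}(N-j+1)^2$. By the Cauchy--Schwarz inequality, the square roots of the volumes of all these cells have sum at most a constant times
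\begin{equation}\label{eq:scaffold}
\sum_{j=1}^N2^{j(k-2)/2}(N-j+1)\lesssim2^{N(k-2)/2}.
\end{equation}
This is where $k\ge3$ is used.

Let $z$ range over the centers of the $2^{Nk}$ cubes of the grid $\Gamma_N$. The corners of the cube give
\[
F_N(y')\ge F_N(z)+\ip z{y'-z}+2^{-N-1}\|y'-z\|_1,
\]
with equality on the cube. Define
\[
\alpha_z(y)=F_N(z)+\ip z{y'-z}+4^{-N}/8,\qquad\Phi=\Phi^0\vee\max_z\alpha_z .
\]
Since $\frac12|y_1|+F_N\le\Phi^0\le|y_1|+F_N$, the set $E_z=\{\alpha_z\ge\Phi^0\}$ satisfies
\[
\big\{|y_1|+2^{-N-1}\|y'-z\|_1\le4^{-N}/8\big\}\subset E_z\subset\big\{\tfrac12|y_1|+2^{-N-1}\|y'-z\|_1\le4^{-N}/8\big\}.
\]
Thus the $E_z$ are pairwise disjoint compact cells of $\Phi$, with volumes of order $4^{-N}2^{-Nk}$. The square roots of their volumes have sum of order $2^{N(k-2)/2}$. We call these cells \emph{flat}. On a flat cell $\partial_1\Phi=0$, while $|\partial_1\Phi|\ge1/2$ a.e.\ on the rest of a neighborhood of it.

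Finally, put $\Phi_N(y)=\epsilon\Phi(y/\epsilon)$ with $\epsilon=2^{-N(k-2)/d}$. This convex function has gradient in $[-1,1]^d$ and is at least $\|\cdot\|_1$. It equals $\|\cdot\|_1$ outside a ball of radius $O(\epsilon N^2)$, which tends to zero as $N\to\infty$. Call a cell \emph{new} if $\Phi_N$ differs from $\|\cdot\|_1$ on it. By \eqref{eq:scaffold}, the square roots of the volumes have sum $\lesssim1$ over the new cells, and they have sum $\gtrsim1$ over the flat cells.

\medskip\noindent\underline{Step 2: the target}. Let $t_l=2^{-l}r_0/\sqrt d$ and
\[
\varphi^0(y)=|y_1|+\sum_{j=2}^d\sum_{l\ge1}2^{-l}|y_j-t_l| .
\]
Its cells are products of intervals, and the bounded intervals have geometrically decreasing lengths. Hence the square roots of the $R$-masses of its cells are summable. Choose disjoint balls $U_l\subset B_{r_0}$, centered at $v_l=(0,t_l,\dots,t_l)$, so small that
\[
\varphi^0(y)=\lambda_l(y')+\|M_l(y-v_l)\|_1\quad\text{on }U_l,
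\]
where $\lambda_l$ is affine and $M_l=\operatorname{diag}(1,2^{-l},\dots,2^{-l})$. On $U_l$, replace $\|\cdot\|_1$ by $\Phi_{N_l}$, with $N_l$ so large that the change is confined to a compact subset of the interior of $U_l$. Each replacement preserves convexity, which is a local property. The resulting function $\varphi$ is an increasing limit of convex functions with uniformly bounded gradients, so it is convex and Lipschitz. Its gradient takes countably many values a.e.

The density $\rho$ is bounded above and below on $B_{r_0}$. Hence $\sum\sqrt{p_i}\lesssim2^{lk/2}$ over the new cells in $U_l$, and $\sum\sqrt{p_i}\gtrsim1$ over the flat ones. The masses of these cells tend to zero uniformly as $N_l\to\infty$, so we may require $w(p_i)\le2^{-lk}\sqrt{p_i}$ for all of them. Every other cell of $\varphi$ lies in its own cell of $\varphi^0$. It follows that $\sum_iw(p_i)<\infty$, while $\sum_{i\text{ flat}}\sqrt{p_i}=\infty$.

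\medskip\noindent\underline{Step 3: the error}. Let $S$ be a finite set of indices of flat cells. The set $C_i(\hat p_n)$ consists of the minimizers of the convex function $\varphi_{\hat p_n}-\ip{x_i}\cdot$. Almost surely, this function converges locally uniformly to $\varphi_p-\ip{x_i}\cdot$, whose set of minimizers $C_i(p)$ is compact for $i\in S$. So $C_i(\hat p_n)$ eventually lies in any given neighborhood of $C_i(p)$. Then $\|\hat T_n-T^*\|\ge1/2$ a.e.\ on $C_i(\hat p_n)\setminus C_i(p)$. Hence, almost surely for large $n$,
\[
\sqrt n\,\|\hat T_n-T^*\|_{L^s(R)}^s\ge2^{-s}\sum_{i\in S}\sqrt n\,(\hat p_{n,i}-p_i)^+,
\]
and the right-hand side converges in distribution to $2^{-s}\sum_{i\in S}\GG_i^+$. Write $\GG_i=\sqrt{p_i}Z_i-p_i\sum_j\sqrt{p_j}Z_j$ with independent standard normal $Z_j$. Since $\sum_{i\text{ flat}}\sqrt{p_i}Z_i^+=\infty$ a.s., the limit tends to infinity as $S$ increases. \qed

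\section{Concluding remarks}\label{sec:concl}

For log-concave references, the limit theorem and the bootstrap for the $L^s$-error do not require finitely many atoms. When the supports are bounded, $s\ge2$ and $d\ge4$, Theorems \ref{thm:limit} and \ref{thm:sharp} identify the square root as the optimal order in a summability condition on the weights.

We have not settled optimality in the other cases. We do not know whether the logarithms in Assumption \ref{asp:P}(a) are needed for $s<2$ or for unbounded $\Omega$, nor whether the moment exponent in (b) can be lowered. Theorem \ref{thm:sharp} says nothing about $d\le3$, where a weaker condition than \eqref{eq:BDD} may suffice. Finally, \cite{SGK} allow some references that are not log-concave, and our proofs do not cover those.

\end{document}
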